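\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MC}{\operatorname{MaxCut}}
\newcommand{\MB}{\operatorname{MaxBis}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\CM}{\widehat G}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title[Maximum cut equals maximum bisection up to parity]{Maximum cut equals maximum bisection up to parity in random regular graphs}
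\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $d\geq3$, and let $G_{n,d}$ be a uniformly random simple $d$-regular graph on an even number $n$ of vertices. We prove that, outside an event of exponentially small probability,
\[
  \MC(G_{n,d})=\MB(G_{n,d})\quad(d\text{ even}),
  \qquad
  \MC(G_{n,d})\leq\MB(G_{n,d})+1\quad(d\text{ odd}).
\]
For odd $d$, the extra edge is lost exactly when parity requires it, and both outcomes have probability bounded away from zero. Thus the $o(n)$ bound of Aronow and Lopatto on the expected difference improves to $e^{-\Omega(n)}$ in even degree and to the sharp order $\Theta(1)$ in odd degree. The proof combines a two-block interpolation, a pinning procedure at zero temperature, and edge switchings that preserve optimality. Together they show that a maximum cut can be rebalanced by local moves, none of which loses an edge.
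\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a multigraph on an even number $n$ of vertices, and let $\cut_G(S)$ count the edges between $S$ and $V\setminus S$. We study
\[
  X_k(G)=\max_{|S|=k}\cut_G(S),
  \qquad
  \MC(G)=\max_kX_k(G),
  \qquad
  \MB(G)=X_{n/2}(G).
\]
If $G$ is $d$-regular, then $\cut_G(S)=d|S|-2e_G(S)$, where $e_G(S)$ is the number of edges inside $S$. Hence
\begin{equation}\label{eq:parity}
  X_k(G)\leq\max\{m\in\mathbb Z:\ m\leq\MC(G),\ m\equiv dk \pmod 2\}.
\end{equation}
We call $k$ \emph{tight} for $G$ if equality holds. For $d\leq2$, every $d$-regular graph of even order has a maximum cut that is a bisection, so we assume $d\geq3$ throughout.

Let $G_{n,d}$ be a uniformly random simple $d$-regular graph on $[n]$. Convergence of the maximum cut density follows from the interpolation method of Bayati, Gamarnik, and Tetali \cite{BGT} and Salez \cite{Salez}, and Huang \cite{Huang} proved convergence of the maximum bisection density. Dembo, Montanari, and Sen \cite{DMS} showed that the two densities agree up to $o(\sqrt d)$ as $d\to\infty$. Answering a question of Bandeira, Aronow and Lopatto \cite{AL} recently proved that, for every fixed $d$,
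\[
  \E\MC(G_{n,d})-\E\MB(G_{n,d})=o(n).
\]
Their argument compares graphs on $n$ and $2n$ vertices and gives no rate. We show that parity accounts for the entire difference.

\begin{theorem}\label{thm:main}
For every $d\geq3$ there is $c>0$ such that the following hold for all sufficiently large even $n$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item With probability at least $1-e^{-cn}$, every integer $k$ with $|k-n/2|\leq cn$ is tight for $G_{n,d}$.
\item If $d$ is even, then $\MC(G_{n,d})=\MB(G_{n,d})$ with probability at least $1-e^{-cn}$, and
\[
  0\leq\E\MC(G_{n,d})-\E\MB(G_{n,d})\leq e^{-cn}.
\]
\item If $d$ is odd, then $\MC(G_{n,d})-\MB(G_{n,d})\in\{0,1\}$ with probability at least $1-e^{-cn}$. Each of the two values has probability at least $c$, and
\[
  c\leq\E\MC(G_{n,d})-\E\MB(G_{n,d})\leq1-c.
\]
\end{enumerate}
\end{theorem}

For odd $d$, the expected difference is therefore, up to an exponentially small error, the probability that $\MC(G_{n,d})-n/2$ is odd. We do not determine whether this probability converges.

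\subsection{Proof sketch}
An estimate with error $o(n)$ cannot detect a single edge. We use such estimates only to learn the local structure of maximum cuts, and we then modify a maximum cut by moves that preserve its value exactly. The proof has four stages.

Suppose that, with probability $e^{-o(n)}$, there is a maximum cut whose local statistics are close to a law $\nu$. In the first stage we take two blocks of about $n$ vertices. A weak penalty imposes $\nu$ on one block and the reversal of $\nu$, with the two sides of the cut exchanged, on the other. We then interpolate by adding $o(n)$ edges between the blocks. As in \cite{AL}, the gain in one step is a sum of squares. The total gain is negligible, so these squares vanish. By applying this to all bounded perturbations of the objective, we find that the cost of prescribing the cut on a finite neighborhood has the same law in both blocks.

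In the second stage we pin the cut on randomly chosen neighborhoods. The optimizers that remain define a random set $W$ of cuts of the $d$-regular tree. This set can be coupled to contain a sample of $\nu$, and also to contain a sample of its reversal.

The third stage is the main new step. A switching of three edges that preserves optimality shows that $W$ is the solution set of a system of implications along edges. The same switching lets us regrow any branch of an implication cluster with probability bounded below. An infinite cluster would therefore produce a uniformly branching one, and this is incompatible with the sparsity of small sets in a random regular graph. So all clusters are finite, and any member of $W$ generates $W$ through finite moves. It follows that the law of $W$ is symmetric under reversal.

In the last stage, this symmetry lets us move from the given maximum cut to one with $n/2+o(n)$ vertices on each side. The new cut has linearly many independent moves in each direction, and these correct the remaining imbalance.

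Several ideas are borrowed. The use of two blocks with opposite constraints, and the partition identity for edge increments, come from \cite{AL}, which builds on \cite{BGT,Salez,Huang}. Our limit object is a zero-temperature analogue of Panchenko's spin distributions \cite{Panchenko}. Pinning was used to remove correlations by Montanari \cite{Montanari}, and to obtain local Markov structure at positive temperature by Coja-Oghlan and Perkins \cite{CP}. Implication graphs are a standard tool for $2$-SAT \cite{APT}, and our count of branch points is in the spirit of Burton and Keane \cite{BK}.

\subsection{Organization}
Section~\ref{sec:configuration} collects facts about the configuration model and states the balancing result, Proposition~\ref{prop:balance}. Sections~\ref{sec:interpolation}--\ref{sec:balancing} prove it, one stage per section. Section~\ref{sec:simple} deduces Theorem~\ref{thm:main}.

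\section{Configuration model and local limits}\label{sec:configuration}

We identify a cut $S$ with the \emph{configuration} $\sigma\in\{\pm1\}^V$ whose spins equal $+1$ exactly on $S$. Constants may depend on $d$.

Let $\CM_{n,d}$ be the multigraph obtained by giving each of $n$ vertices $d$ half-edges and pairing these uniformly. We use the following standard facts; see \cite{Wormald} for background.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=2.8em]
\item\label{C1} If $f$ changes by at most $L$ when an edge is added or removed, among multigraphs of maximum degree at most $d$, then
\[
  \Pp\bigl(|f(\CM_{n,d})-\E f(\CM_{n,d})|\geq t\bigr)\leq2\exp\bigl(-t^2/(16L^2dn)\bigr).
\]
\item\label{C2} The expected number of cycles of any fixed length is $O(1)$. For every $\xi>0$ there is $\eta>0$ such that, with probability $1-o(1)$, every set $U$ of at most $\eta n$ vertices spans at most $(1+\xi)|U|$ edges.
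\item\label{C3} Along even $n$, we have $n^{-1}\E\MC(\CM_{n,d})\to b_d$ for a constant $b_d<d/2$.
\item\label{C4} For large even $n$, the graph $\CM_{n,d}$ is simple with probability bounded away from zero. Given this event, it has the law of $G_{n,d}$.
\end{enumerate}
For the convergence in \ref{C3}, see \cite{Salez} or \cite[Theorem~5.4]{AL}. The strict inequality follows from a first moment bound: the expected number of configurations with at most $\eta n$ uncut edges has exponential rate tending to $(1-d/2)\log2<0$ as $\eta\to0$.

Let $T$ be the $d$-regular tree, with a root $o$. A law on markings of $T$ is \emph{invariant} if all automorphisms of $T$ preserve it. Local convergence means convergence in law of the marked ball of each fixed radius around a uniform vertex. A local limit supported on $T$ corresponds to an invariant law, and invariant laws satisfy the mass transport principle \cite{AldousLyons}.

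Let $\nu$ be an invariant law on $\{\pm1\}^T$. Enumerate all pairs consisting of a radius and an isomorphism type of rooted ball with spins and degrees at most $d$. Let $\chi_i(G,\sigma,v)$ indicate that the ball around $v$ is of the $i$th kind, and let $\nu_i$ be the corresponding probability under $\nu$. For $U\subseteq V$, put
\[
  \Phi_U(G,\sigma)=\sum_iw_i\Bigl|\sum_{v\in U}\bigl(\chi_i(G,\sigma,v)-\nu_i\bigr)\Bigr|.
\]
We take the weights $w_i>0$ so small that $\Phi_U$ changes by at most one when a spin is flipped, or an edge or isolated vertex is added or removed. Local convergence to $\nu$ is equivalent to $\Phi_V=o(|V|)$.

Call $\nu$ \emph{attainable} if, along some sequence of even $n$, there are $\eta_n\to0$ such that
\begin{equation}\label{eq:attainable}
  \Pp\bigl(\CM_{n,d}\text{ has a maximum cut }\sigma\text{ with }\Phi_{[n]}(\CM_{n,d},\sigma)\leq\eta_nn\bigr)\geq e^{-\eta_nn}.
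\end{equation}
By \ref{C1} and \ref{C3}, an attainable law leaves each edge uncut with positive probability.

\begin{proposition}\label{prop:balance}
Let $\nu$ be attainable. Let $G_n$ be $d$-regular multigraphs on $n\to\infty$ vertices, with maximum cuts $\sigma_n$ such that $(G_n,\sigma_n)$ converges locally to $\nu$. Then there is $c>0$ such that, for large $n$, every integer $k$ with $|k-n/2|\leq cn$ is tight for $G_n$.
\end{proposition}

Until the end of Section~\ref{sec:balancing} we fix an attainable $\nu$. The random graphs in Sections~\ref{sec:interpolation}--\ref{sec:clusters} are indexed by a sequence of $n$ satisfying \eqref{eq:attainable}, and we pass to subsequences freely.

\section{A two-block interpolation with opposite local laws}\label{sec:interpolation}

This section constructs a random optimization problem on two blocks. Its optimizers follow $\nu$ on one block and the reversal of $\nu$ on the other, yet the blocks respond in the same way when edges are attached to them.

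For $p=(n_A,n_B,\alpha,\beta,\gamma)$, take blocks $A$ and $B$ of $n_A$ and $n_B$ vertices, with $d$ half-edges at each vertex. Let $G(p)$ be a uniform partial pairing with $\alpha$ edges inside $A$, $\beta$ edges inside $B$, and $\gamma$ edges between the blocks. Unmatched half-edges are called \emph{cavities}, and $\sigma_x$ denotes the spin at the vertex of a cavity $x$. Let $\mu_A$ and $\mu_B$ be the uniform measures on the cavities of the two blocks.

By symmetry, joining two uniform distinct cavities from prescribed blocks produces a pairing that is uniform given its new parameters. The same holds for deleting a uniform edge of a prescribed kind, or the last vertex of a block with its edges. In particular, if $|p-p'|=O(\sqrt n)$, then $G(p)$ and $G(p')$ can be coupled to differ in $O(\sqrt n)$ edges and vertices.

Let $w=\lfloor\sqrt n\rfloor$, let $\zeta$ be uniform on $\{0,\dots,w\}^5$, and set
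\[
  p_j=\Bigl(n,\ n,\ \frac{dn}2-2w-j,\ \frac{dn}2-2w-j,\ 2j\Bigr),
  \qquad0\leq j\leq dn/4.
\]
Each block of $G(p_j+\zeta)$ has at least $w$ and at most $O(w)$ cavities. The purpose of $\zeta$ is that a bounded shift changes its law by $O(n^{-1/2})$ in total variation. For $\eps\in[0,1]$, our objective is
\[
  H(\sigma)=\cut_G(\sigma)-\eps\bigl(\Phi_A(G,\sigma)+\Phi_B(G,-\sigma)\bigr).
\]

\subsection{The interpolation remainder}
A nonempty set $L$ of configurations partitions the cavities: $x$ and $y$ are in the same part if $\sigma_x=\sigma_y$ for every $\sigma\in L$. Summing over the parts, define
\[
  Q(L)=\sum_C\bigl(\mu_A(C)-\mu_B(C)\bigr)^2\in[0,2].
\]
Fix $k\geq0$ and $f:\{\pm1\}^k\to\R$. Sample cavities $x_1,\dots,x_k$ independently and uniformly from prescribed blocks, and put
\[
  H^f(\sigma)=H(\sigma)+f(\sigma_{x_1},\dots,\sigma_{x_k}),
  \qquad
  R^f=\int_0^1Q\bigl(\{H^f\geq\max H^f-t\}\bigr)\,dt.
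\]
Write $\E_j$ for expectation when the graph is $G(p_j+\zeta)$, and let $F_j^f=\E_j\max H^f$. The next lemma rests on a real-valued form of the increment identity in \cite[Lemma~3.1]{AL}.

\begin{lemma}\label{lem:step}
Uniformly in $j$ and $\eps$,
\[
  F^f_{j+1}-F^f_j=\E_jR^f+O(\eps)+O_f(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
For cavities $x,y$, let
\[
  \rho(x,y)=\min\Bigl\{1,\ \max H^f-\max_{\sigma_x\neq\sigma_y}H^f(\sigma)\Bigr\},
\]
with $\max\varnothing=-\infty$. Joining $x$ and $y$ increases $\max H^f$ by $1-\rho(x,y)+O(\eps)$. Let $\rho_{AA}$, $\rho_{BB}$, and $\rho_{AB}$ be the averages of $\rho$ under $\mu_A^{\otimes2}$, $\mu_B^{\otimes2}$, and $\mu_A\otimes\mu_B$. Increasing $\alpha$ by one changes the expected maximum by
\[
  1-\E_j\rho_{AA}+O(\eps)+O_f(n^{-1/2}),
\]
where the last term covers coincidences among the sampled cavities. By the smoothing, the same formula holds if we start from a bounded shift of $p_j$. The cases of $\beta$ and $\gamma$ are analogous. Since $p_{j+1}-p_j=(0,0,-1,-1,2)$, the main term of $F^f_{j+1}-F^f_j$ is $\E_j(\rho_{AA}+\rho_{BB}-2\rho_{AB})$.

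Now $\rho(x,y)$ is the measure of the set of $t\in[0,1]$ for which $x$ and $y$ lie in the same part of the partition given by $\{H^f\geq\max H^f-t\}$. Hence $\rho_{AA}+\rho_{BB}-2\rho_{AB}=R^f$.
\end{proof}

\begin{lemma}\label{lem:model}
One can choose $\eps=\eps_n\to0$ and $j_0=o(n)$ so that the graph $\G_n=G(p_j+\zeta)$, with $j$ uniform on $\{0,\dots,j_0-1\}$, has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item $\E R^f\to0$ for every fixed $k$, choice of blocks, and $f$.
\item The maximum of $\Phi_A(\G_n,\sigma)+\Phi_B(\G_n,-\sigma)$ over $\{H\geq\max H-1\}$ is $o(n)$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:step} with $\eps=0$ and $f=0$ gives $\E_j\MC\leq\E_{\lfloor dn/4\rfloor}\MC+O(\sqrt n)$ for all $j$. In $\CM_{2n,d}$, the number of edges between two fixed halves differs from $dn/2$ by $O(\sqrt n)$ in mean. Conditioning on this number and using \ref{C3}, we obtain $\E_j\MC\leq2b_dn+o(n)$ uniformly in $j$.

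The function
\[
  G\mapsto\MC(G)-\max_\sigma\bigl(\cut_G(\sigma)-\Phi_{[n]}(G,\sigma)\bigr)
\]
satisfies the hypothesis of \ref{C1}. On $\CM_{n,d}$ it is $o(n)$ with probability $e^{-o(n)}$, so its expectation is $o(n)$. The graph $G(p_0+\zeta)$ is within $O(\sqrt n)$ changes of two independent copies of $\CM_{n,d}$. We may optimize each copy separately and reverse the spins of the second. Thus there is $\kappa=\kappa_n\to0$, with $\kappa\geq n^{-1/2}$, such that for all $j$ and all $\eps\in[0,1]$,
\[
  F_0^0\geq(2b_d-\kappa)n,
  \qquad
  F_j^0\leq\E_j\MC\leq(2b_d+\kappa)n.
\]

Take $\eps=\sqrt\kappa$ and $j_0=\lceil n\sqrt\kappa\rceil$. Summing Lemma~\ref{lem:step} over $j<j_0$ gives
\[
  \E R^f\leq\frac{2\kappa n+O_f(1)}{j_0}+O(\eps)+O_f(n^{-1/2})\longrightarrow0,
\]
which is (a). The same lemma gives $F_j^0\geq2b_dn-O(\kappa n)$ for $j<j_0$, so $\E[\MC(\G_n)-\max H]=O(\kappa n)$. The maximum in (b) is at most $(\MC(\G_n)-\max H+1)/\eps$, whose expectation is $O(n\sqrt\kappa)$.
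\end{proof}

\subsection{Indistinguishability of the blocks}
We work with $\G_n$ from now on. For sampled cavities $x_1,\dots,x_k$ and $s\in\{\pm1\}^k$, define
\[
  M(s)=\max_\sigma\Bigl(H(\sigma)+\sum_{i=1}^k\1_{\{\sigma_{x_i}\neq s_i\}}\Bigr),
  \qquad
  K_k^n(s)=\max_{s'}M(s')-M(s)\in[0,k].
\]
Thus $K_k^n$ is the relative cost of joining the cavities to external spins $s_1,\dots,s_k$.

\begin{lemma}\label{lem:blocks}
Along a subsequence, each $K_k^n$ converges in law to a random function $K_k$ whose law does not depend on the blocks from which the cavities are sampled. This law is invariant under permutations of the arguments.
\end{lemma}

\begin{proof}
By compactness and symmetry, it suffices to show that changing the block of one cavity has asymptotically no effect. Denote the cavities by $x_1,\dots,x_k,x$. We work on the event, of probability $1-o(1)$, that $x_1,\dots,x_k$ lie at distinct vertices.

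The \emph{pattern} of $\sigma$ is $\tau(\sigma)=(\sigma_{x_1},\dots,\sigma_{x_k})$. Let $M_\tau$ be the maximum of $H$ over configurations of pattern $\tau$, and let $c_\tau=\max H-M_\tau\in[0,(d+2)k]$. Let $M_\tau^\pm(x)$ be the same maximum with the added constraint $\sigma_x=\pm1$. Let $h_\tau(x)$ be $M_\tau^+(x)-M_\tau^-(x)$ truncated to $[-1,1]$. Then
\[
  M(s_1,\dots,s_{k+1})=\max H+\max_\tau\Bigl(-c_\tau+\sum_{i\leq k}\1_{\{\tau_i\neq s_i\}}+1-\bigl(s_{k+1}h_\tau(x)\bigr)_+\Bigr).
\]
So $K^n_{k+1}$ is a continuous function of the bounded vectors $c$ and $h(x)$. By polynomial approximation, it is enough to prove that
\begin{equation}\label{eq:moments}
  \E\Bigl|\int P(h(x))\,d(\mu_A-\mu_B)(x)\Bigr|\longrightarrow0
  \quad\text{for every polynomial }P.
\end{equation}

For a vector $u=(u_\tau)$ with $\max u>0$, let $L(u)=\{\sigma:H(\sigma)\geq M_{\tau(\sigma)}-u_{\tau(\sigma)}\}$. If $u=f-c+r\1$ with $r\in\R$, then $L(u)=\{H^f\geq\max H^f-\max u\}$. Therefore
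\[
  R^f\geq\int_0^1Q\bigl(L(f-c+r\1)\bigr)\1_{\{0<\max(f-c+r\1)<1\}}\,dr.
\]
Integrate over the box $\|f\|_\infty\leq(d+2)k+2$. Lemma~\ref{lem:model}(a) and dominated convergence give
\begin{equation}\label{eq:levels}
  \E\int_{\|u\|_\infty<1,\ \max u>0}Q(L(u))\,du\longrightarrow0.
\end{equation}

For $u$ in this domain, put $S=\{\tau:u_\tau\geq0\}$, the set of patterns occurring in $L(u)$. For any signs $(a_\tau)_{\tau\in S}$, consider
\[
  C=\{x:a_\tau h_\tau(x)>u_\tau\text{ for all }\tau\in S\}.
\]
A cavity $x$ lies in $C$ exactly when $\sigma_x=a_{\tau(\sigma)}$ for all $\sigma\in L(u)$. Hence $C$ is empty or is one part of the partition given by $L(u)$, and $|\mu_A(C)-\mu_B(C)|^2\leq Q(L(u))$. Fix $S$ and integers $m_\tau\geq1$, and integrate $\mu_A(C)-\mu_B(C)$ against $\prod_{\tau\in S}m_\tau u_\tau^{m_\tau-1}$. By \eqref{eq:levels}, this proves \eqref{eq:moments} with $P$ replaced by $\prod_{\tau\in S}(a_\tau h_\tau)_+^{m_\tau}$. Every nonconstant monomial is a linear combination of these functions.
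\end{proof}

\section{Limiting optimizers and pinning}\label{sec:pinning}

We next view the optimization problem from countably many random locations. In the limit the two blocks are interchangeable, and after pinning, the constraints at different locations separate.

\subsection{The limiting cost function}
Take disjoint copies $T_1,T_2,\dots$ and $T_1^*,T_2^*,\dots$ of $T$, each with a directed root edge. We call them \emph{test trees} and \emph{pinning trees}, respectively. Assign the test trees of even index to $B$, and all other trees to $A$.

Independently for each tree, sample a uniform half-edge of $\G_n$ in its block and explore outward from it, ordering the half-edges at each new vertex uniformly. Each block is a subgraph of a configuration model on $n+O(\sqrt n)$ vertices, so \ref{C2} applies to it. There are only $o(n)$ cavities and edges between the blocks. Hence any fixed finite part of the forest is embedded, with each tree in its assigned block, with probability $1-o(1)$. For a finite vertex set $\Lambda$ of the forest, define
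\[
  I^n_\Lambda(s)=\max H-\max\{H(\sigma):\sigma|_\Lambda=s\}\in[0,(d+2)|\Lambda|].
\]
Along a subsequence these functions converge jointly in law to a family $I=(I_\Lambda)$. Let $\cO$ be the set of configurations $\sigma$ on the forest with $I_\Lambda(\sigma|_\Lambda)=0$ for all $\Lambda$. For $\Lambda\subseteq\Lambda'$, the function $I_\Lambda$ is the minimum of $I_{\Lambda'}$ over the extra spins. So $\cO$ is compact and nonempty, and its projection on $\Lambda$ is $\{I_\Lambda=0\}$.

Flipping a fixed finite set changes $H$ by the change in the cut plus $O(\eps)$. It follows that $\cO$ has the following local optimality property.
\begin{enumerate}[label=\textup{(L)},leftmargin=2.8em]
\item\label{L} Flipping finitely many spins of a member never increases the cut. If it preserves the cut, the result is again a member.
\end{enumerate}

A \emph{surgery} deletes the root edges of finitely many test trees and adds a finite set $V_0$ of vertices, possibly empty. It then adds edges among $V_0$ and the endpoints of the deleted edges, so that the result is again a $d$-regular forest. The new components are regarded as test trees, rooted at added edges. The \emph{gain} $g(\sigma)$ is the number of added edges cut by $\sigma$ minus the number of deleted edges cut by $\sigma$. The cost function $I'$ after the surgery is $I-g$ normalized to have minimum zero, where $I$ is taken to be constant in the spins of $V_0$.

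\begin{lemma}\label{lem:invariance}
The law of $I$ is invariant under permutations of the trees and under automorphisms of each tree. For every surgery, $I'$ has the same law as $I$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda$ meets each tree in the empty set or in a connected set containing the root edge. List the edges leaving $\Lambda$, and let $v_1,\dots,v_k\in\Lambda$ be their inner endpoints. Deleting the image of $\Lambda$ from $\G_n$ creates $k$ cavities. Given the parameters of $\G_n$ and the success of the exploration, what remains is a uniform partial pairing with $k$ uniform distinct cavities in prescribed blocks. Its parameters have been shifted by a fixed vector. So this pair is within $o(1)$ in total variation of $\G_n$ with $k$ sampled cavities.

The deletion changes the penalty term of $H$ by $O_\Lambda(\eps)$. By Lemma~\ref{lem:blocks}, the function $I_\Lambda$ thus has the law of
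\[
  s\mapsto K_k(s_{v_1},\dots,s_{v_k})-\cut_\Lambda(s),
\]
normalized to have minimum zero. Here $\cut_\Lambda$ counts cut edges inside $\Lambda$. This description does not involve the blocks, the roots, or the order of the boundary edges, which proves the first assertion. If $\Lambda$ contains the edges deleted by a surgery, then $\Lambda\cup V_0$ has the same boundary edges in the new forest, and its internal cut is $\cut_\Lambda+g$. This proves the second.
\end{proof}

\subsection{Pinning}
Let $\Lambda_i$ be the ball of radius $r_i$ around the root edge of $T_i^*$, where every positive integer occurs infinitely often among the $r_i$. Successively choose $\tau_i$ uniformly among the configurations on $\Lambda_i$ that, together with $\tau_1,\dots,\tau_{i-1}$, extend to a member of $\cO$. Let $\cO_i$ be the projection on the test trees of the members of $\cO$ that agree with $\tau_1,\dots,\tau_i$. Put $\cO_\infty=\bigcap_i\cO_i$, and let $W_j$ be its projection on $T_j$. Each $W_j$ is compact and nonempty and satisfies \ref{L}.

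\begin{lemma}\label{lem:product}
Almost surely, $\cO_\infty=\prod_jW_j$.
\end{lemma}

\begin{proof}
Let $\Lambda'$ be the ball of radius $r$ around the root edge of $T_j$, and let $\Lambda$ be a finite subset of the other test trees. The projection of $\cO_i$ on any finite set decreases with $i$, and by compactness it eventually equals that of $\cO_\infty$. In particular, the probability that step $i+1$ changes the projection on $\Lambda$ tends to zero.

Suppose $r_{i+1}=r$. Exchanging $T_j$ and $T^*_{i+1}$ preserves the law of $(I,\tau_1,\dots,\tau_i)$. If the configurations available on $\Lambda\cup\Lambda_{i+1}$ after $i$ steps do not form a product, then some available value of $\tau_{i+1}$ shrinks the projection on $\Lambda$. That value is chosen with probability at least $2^{-|\Lambda'|}$. Hence, along these $i$, the projection of $\cO_i$ on $\Lambda\cup\Lambda'$ is a product with probability tending to one. The projection of $\cO_\infty$ is therefore a product almost surely. The lemma follows by compactness.
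\end{proof}

The sequence $(W_j)$ is exchangeable by Lemma~\ref{lem:invariance}. By de Finetti's theorem, it is i.i.d.\ given a random law $\pi$, the limit of its empirical measures. Applying an automorphism to one tree does not change $\pi$, so $\pi$ is almost surely invariant. Write $\Pp_\pi$ for the conditional probability.

\begin{lemma}\label{lem:domination}
The following holds for almost every $\pi$. Consider a surgery that turns $T_1,\dots,T_m$ into $m'$ trees, and let $g^*$ be the maximum of its gain over all configurations. Regard
\[
  Z=\bigl\{\sigma\in W_1\times\dots\times W_m\times\{\pm1\}^{V_0}:g(\sigma)=g^*\bigr\}
\]
as a set of configurations on the new trees. Then, for every measurable $\cA$,
\[
  \Pp_\pi(Z\neq\varnothing,\ Z\in\cA)\leq\Pp_\pi(W_1\times\dots\times W_{m'}\in\cA).
\]
In particular, $Z$ is almost surely empty or a product over the new trees.
\end{lemma}

\begin{proof}
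Condition on $I$, and let $\cO'=\{\sigma\in\cO\times\{\pm1\}^{V_0}:g(\sigma)=g^*\}$. If $\cO'$ is empty, so is $Z$. Otherwise $\cO'$ is exactly the set of minimizers of $I'$. The set $Z$ is nonempty precisely when the whole sequence $(\tau_i)$ extends to a member of $\cO'$. In that case $Z\times\prod_{j>m}W_j$ is the result of pinning $\cO'$ by this sequence.

At each step, pinning $\cO'$ offers at most as many choices as pinning $\cO$. So every finite sequence of pins that extends to $\cO'$ is at least as likely under the first procedure as under the second. The same inequality follows for measurable sets of infinite sequences that extend to $\cO'$. Since $I'$ has the law of $I$, the law of $Z\times\prod_{j>m}W_j$ on $\{Z\neq\varnothing\}$ is at most the law of $\cO_\infty$. Finally, $\pi$ is determined by the untouched trees, so the inequality remains true conditionally on $\pi$. There are only countably many surgeries.
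\end{proof}

We also need to connect the limit with the finite graphs and with $\nu$.

\begin{lemma}\label{lem:coupling}
There are random nonempty sets $\Omega_n\subseteq\{H\geq\max H-1\}$, chosen before the test trees are sampled, whose finite projections on the test trees converge jointly in law to those of $\prod_jW_j$.

For almost every $\pi$, there is a coupling of $W\sim\pi$ and $\sigma\sim\nu$ with $\sigma\in W$, and another with $-\sigma\in W$.
\end{lemma}

\begin{proof}
By Skorokhod's representation theorem, if $t_n\downarrow0$ slowly enough, then the sets $\{I^n_\Lambda\leq t_n\}$ converge jointly in law to the sets $\{I_\Lambda=0\}$. The former are the projections of $\{H\geq\max H-t_n\}$. Apply the first $i$ pinning steps to this set, skipping any step whose exploration fails. For fixed $i$, the projections of the result converge in law to those of $\cO_i$. Letting $i\to\infty$ slowly gives $\Omega_n$.

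Choose $\sigma_n\in\Omega_n$ before sampling the test trees. By Lemma~\ref{lem:model}(b), its restrictions to the test trees in $A$ are asymptotically i.i.d.\ with law $\nu$. A subsequential limit gives an exchangeable sequence $(W_j,\sigma^j)_{j\text{ odd}}$ with $\sigma^j\in W_j$. Its de Finetti measure has marginals $\pi$ and $\nu$, and is the first coupling. The trees of even index have the same empirical limit $\pi$, and they give the second.
\end{proof}

\section{Finiteness of implication clusters}\label{sec:clusters}

In this section $W$ has law $\pi$, and all assertions are made for almost every $\pi$. We first describe $W$ by implications along edges, and then show that fixing one spin forces only finitely many others.

\subsection{A three-edge switching}
For $s\in\{\pm1\}$, call $uv$ an \emph{$s$-edge}, or an edge of \emph{type} $s$, if some $\sigma\in W$ has $\sigma_u=\sigma_v=s$. Since $\nu$ leaves edges uncut with positive probability, the two couplings in Lemma~\ref{lem:coupling} give
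\[
  q:=\min_{s=\pm1}\pi(\text{the root edge is an $s$-edge})>0.
\]
Deleting an edge $uv$ splits $T$ into half-trees $T^u\ni u$ and $T^v\ni v$. Let $W^u$ and $W^v$ be the projections of $W$ on them. Define the subprobability measure
\[
  \lambda_s(\cdot)=\pi(uv\text{ is an $s$-edge},\ W^v\in\cdot\,).
\]
By invariance it does not depend on the directed edge $uv$.

\begin{lemma}\label{lem:switch}
Almost surely, the following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item No edge has both types.
\item A configuration on a subtree with at least one edge extends to a member of $W$ if its restriction to each edge does.
\end{enumerate}
Moreover, given $W^u$ and the event that $uv$ is an $s$-edge, the conditional law of $W^v$ is at least $q\lambda_s$.
\end{lemma}

\begin{proof}
Let $uv$, $xy$, and $x'y'$ be the root edges of $T_1$, $T_2$, and $T_3$. Consider the surgery that replaces them by $ux$, $yx'$, and $y'v$. These six edges form a cycle, so an even number of them are cut. Thus $g$ is even, and $g\leq2$. A direct check gives
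\begin{align}
  \text{if }\sigma_x=\sigma_y=-s,\ \sigma_{x'}=\sigma_{y'}=s,
  &\quad\text{then }g=2\iff(\sigma_u,\sigma_v)\neq(-s,s);\label{eq:switch1}\\
  \text{if }\sigma_v=\sigma_y=s,\ \sigma_{x'}=\sigma_{y'}=-s,
  &\quad\text{then }g=2\iff(\sigma_u,\sigma_x)\neq(-s,-s).\label{eq:switch2}
\end{align}
Let $Z$ be as in Lemma~\ref{lem:domination}.

With probability at least $q^2$, independently of $W_1$, we can fix members of $W_2$ and $W_3$ with the spins in \eqref{eq:switch1}. The corresponding section of $Z$ is
\begin{equation}\label{eq:section}
  \{\sigma\in W_1:(\sigma_u,\sigma_v)\neq(-s,s)\}.
\end{equation}
The half-trees $T^u$ and $T^v$ lie in different new trees. Hence, almost surely, the set \eqref{eq:section} is a product over $T^u$ and $T^v$. If both $(s,s)$ and $(-s,-s)$ occurred on $uv$ in this set, so would $(-s,s)$. This proves (a).

The product property also shows that if $\sigma,\sigma'\in W_1$ both have spin $s$ at $u$, then the configuration equal to $\sigma$ on $T^u$ and to $\sigma'$ on $T^v$ lies in $W_1$. By invariance this holds at every directed edge. Adding one edge at a time and using compactness gives (b).

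In particular, if $uv$ is an $s$-edge, then
\[
  W=\{\sigma\in W^u\times W^v:(\sigma_u,\sigma_v)\neq(-s,-s)\}.
\]
Suppose now that $uv$ and $xy$ are $s$-edges and that $x'y'$ is a $(-s)$-edge. By \eqref{eq:switch2}, $Z$ is nonempty. Since it is a product, its factor on the new tree containing $ux$ equals any nonempty section. By \eqref{eq:switch2} again, this factor is
\[
  \{\sigma\in W_1^u\times W_2^x:(\sigma_u,\sigma_x)\neq(-s,-s)\}.
\]
In this set $ux$ is an $s$-edge, and the two projections are $W_1^u$ and $W_2^x$. Lemma~\ref{lem:domination} therefore gives
\[
  \pi\bigl(uv\text{ is an $s$-edge},\ (W^u,W^v)\in\cdot\,\bigr)\geq q\,\lambda_s\otimes\lambda_s.
\]
The first marginal of the left side is $\lambda_s$, so the last assertion follows.
\end{proof}

A vertex is \emph{free} if it takes both spins in $W$, and \emph{frozen} otherwise. A \emph{literal} is a pair $(v,s)$ with $v$ free; it is true in $\sigma$ if $\sigma_v=s$. For adjacent free vertices $v,v'$, write
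\[
  (v,s)\to(v',-s)\quad\text{if $vv'$ is not an $s$-edge}.
\]
This relation is closed under contraposition. By Lemma~\ref{lem:switch}(a), an edge between free vertices allows both $(1,-1)$ and $(-1,1)$. So Lemma~\ref{lem:switch}(b) gives the following description of $W$.
\begin{enumerate}[label=\textup{(I)},leftmargin=2.8em]
\item\label{I} A configuration lies in $W$ if and only if it has the prescribed spins at the frozen vertices and its set of true literals is closed under $\to$.
\end{enumerate}
The \emph{cluster} $C(v,s)$ is the set of literals reachable from $(v,s)$, including $(v,s)$. It has at most one literal at each vertex, and we also regard it as a subtree rooted at $v$.

\subsection{No cluster branches uniformly}
Call a literal \emph{$r$-branching} if its cluster contains a subtree with the same root in which every vertex has a descendant within distance $r$, possibly itself, that has at least two children.

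\begin{lemma}\label{lem:no-branching}
For every $r$, almost surely no literal is $r$-branching.
\end{lemma}

\begin{proof}
It suffices to prove this for the unconditional law of $W_1$. Define literals on $A$ using the set $\Omega_n$ of Lemma~\ref{lem:coupling}. Say that $\ell$ implies $\ell'$ if $\ell'$ is true in every member of $\Omega_n$ in which $\ell$ is true. The projection of $\Omega_n$ on two independent uniform vertices of $A$ is a product with probability $1-o(1)$. Hence the largest class of mutually equivalent literals has size $o(n)$ in probability.

Order these classes linearly, compatibly with implication. Define the \emph{rank} of a literal to be the number of literals in earlier classes, divided by $n$. With probability $1-o(1)$, an interval of length $\eta$ contains the ranks of at most $\eta n+o(n)$ literals. Mark the edges of $\G_n[A]$ by the projections of $\Omega_n$ and the vertices by their ranks, and pass to a subsequential local limit. This gives an invariant coupling of $W_1$ with bounded ranks that are nondecreasing along $\to$.

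Suppose that $r$-branching literals occur with positive probability, and let $z$ be the essential supremum of their ranks. For $\eta>0$, let $U$ be the set of vertices carrying an $r$-branching literal of rank greater than $z-\eta$. Then $\Pp(o\in U)>0$. The branching subtree of such a literal lies in $U$, since all of its literals are $r$-branching and have at least the same rank.

Let $U'$ be the set of vertices on bi-infinite paths in $U$. Write $\deg'(v)$ for the degree in $U'$, with $\deg'(v)=0$ outside $U'$. In a branching subtree, a branch point lying below another one has $\deg'\geq3$. So every vertex of $U$ is within distance $2r+1$ of a vertex with $\deg'\geq3$, and mass transport gives
\begin{equation}\label{eq:many-branch}
  \Pp(o\in U)\leq d^{2r+2}\,\Pp(\deg'(o)\geq3).
\end{equation}

The set $U'$ is an equivariant measurable function of the marks. Approximate its indicator by almost surely continuous functions of a finite ball. This gives sets $U_n\subseteq A$ that converge locally to $U'$ and consist of vertices carrying a rank within $2\eta$ of $z$. Thus $|U_n|\leq5\eta n$ with probability $1-o(1)$. Given $\xi>0$, choose $\eta$ so small that \ref{C2} applies to these sets. Then $\E\deg'(o)\leq2(1+\xi)\Pp(o\in U')$. Since $\deg'\geq2$ on $U'$, we obtain
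\[
  \Pp(\deg'(o)\geq3)\leq2\xi\,\Pp(o\in U).
\]
For $2\xi<d^{-2r-2}$, this contradicts \eqref{eq:many-branch}.
\end{proof}

\subsection{Regrowing an infinite cluster}

\begin{proposition}\label{prop:finite}
Almost surely, every cluster is finite.
\end{proposition}

\begin{proof}
Call an edge \emph{rigid} if it has neither type, so that every member of $W$ cuts it. A \emph{component} is a maximal set of free vertices connected by rigid edges. It has two possible \emph{states}, which are negatives of each other, and every edge leaving it has a type. Given a state, an $s$-edge leaving the component at $v$ is an \emph{entrance} if $v$ has spin $s$, and an \emph{exit} otherwise. Reversing the state exchanges entrances and exits. A cluster consists of a component in one of its states, together with the clusters beyond those exits whose far endpoint is free. Each such exit is an entrance of the next component.

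\smallskip\noindent\emph{Step 1: every component has at least two exits in each state, and an infinite component has infinitely many.}
Fix a state and a finite connected subset $D$ of the component. By Lemma~\ref{lem:switch}(b), some member of $W$ has this state and leaves all entrances at $D$ uncut. By \ref{L}, at most half of the $(d-2)|D|+2$ edges leaving $D$ are entrances. For a finite component, take $D$ to be all of it. Since $d\geq3$, there are at least two exits.

If an infinite component had finitely many exits, it would contain an infinite rooted branch with no exits. Taking $|D|=1$ shows that each vertex of this branch has at least two rigid edges, and hence a child. Taking $D$ to be a descending path on three vertices shows that at least three rigid edges leave $D$, so one of its vertices has two children. This contradicts Lemma~\ref{lem:no-branching}.

\smallskip
Assume now that infinite clusters occur with positive probability. For a directed $s$-edge $uv$, the \emph{cluster beyond} $uv$ is $C(v,s)$ if $v$ is free, and is empty otherwise. It lies in $T^v$ and is determined by $W^v$. Let $\Sigma$ be the set of $s$ for which this cluster is infinite with positive $\lambda_s$-measure. Call an edge \emph{live} if its type is in $\Sigma$.

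Almost surely, the cluster beyond every edge of type outside $\Sigma$ is finite. Consequently, if a component in a given state has an infinite cluster, then all its entrances are live. It has entrances by Step~1, so $\Sigma\neq\varnothing$. Also, every edge leaving an infinite component is live, since it is an entrance in one of the two states.

\smallskip\noindent\emph{Step 2: for $s\in\Sigma$, with positive $\lambda_s$-measure the far endpoint is free and its component has at least two live exits.}
If $\Sigma=\{\pm1\}$, this follows from Step~1. Suppose $\Sigma=\{s\}$, and take a component in a state with infinite cluster. It has at least two entrances, all live. It also has a live exit, because either the component or the cluster beyond one of its exits is infinite. In the reversed state it thus has an entrance of type $s$ and at least two live exits. By invariance, this proves the claim.

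\smallskip\noindent\emph{Step 3: an infinite cluster has arbitrarily large generations.}
Condition on $uv$ being an $s$-edge, with $s\in\Sigma$. Generation $0$ consists of the directed edge $uv$. Generation $j+1$ consists of the live exits of the components entered through generation $j$. Let $N_j\leq\infty$ be the size of generation $j$. Let $\cG_j$ record the components entered through generations before $j$ and the types of the edges leaving them.

For an edge $xy$ of generation $j$, directed away from $u$, this record is determined by the type of $xy$ and by $W^x$. So are the projections beyond the other edges of generation $j$. Lemma~\ref{lem:switch} therefore gives the following.
\begin{enumerate}[label=\textup{(R)},leftmargin=2.8em]
\item\label{R} Select finitely many edges of generation $j$ by a $\cG_j$-measurable rule, and reveal the projections of $W$ beyond them one at a time. Each has conditional law at least $q\lambda_{s'}$, where $s'$ is the type of the edge.
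\end{enumerate}
By Step~2 there is $a>0$ with $\Pp_\pi(N_{j+1}\geq2N_j\mid\cG_j)\geq a^{N_j}$ when $N_j<\infty$. Hence, for each integer $N$,
\[
  \Pp_\pi\Bigl(\sup_iN_i\geq N\Bigm|\cG_j\Bigr)\geq a^{N^2}
  \quad\text{on }\{N_j\geq1\}.
\]
By L\'evy's zero--one law, $\sup_iN_i=\infty$ almost surely on the event that no generation is empty. If the cluster is infinite and some generation is empty, then the exploration has entered an infinite component, and some $N_i$ is infinite. Thus $\sup_iN_i=\infty$ almost surely whenever the cluster beyond $uv$ is infinite.

\smallskip\noindent\emph{Step 4: a uniformly branching cluster.}
Let $\theta>0$ be the minimum over $s\in\Sigma$ of the $\lambda_s$-measure of an infinite cluster. Choose $N$ with $\Pp(\operatorname{Bin}(N,q\theta/2)\geq2)\geq2/3$. By Step~3 there is $r$ such that, for each $s\in\Sigma$, the following event has $\lambda_s$-measure at least $3\theta/4$: some generation has size at least $N$, and the first such generation has $N$ edges within distance $r$ of $v$.

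Define decreasing events $\cE_i^s$ for the projection beyond an $s$-edge as follows. The event $\cE_0^s$ always holds. The event $\cE_{i+1}^s$ holds if some generation contains two edges within distance $r$ of $v$ such that the projection beyond each lies in $\cE_i^{s'}$, where $s'$ is the type of that edge. We have $\lambda_s(\cE_0^s)\geq\theta$. If $\lambda_s(\cE_i^s)\geq\theta/2$ for all $s\in\Sigma$, then \ref{R} gives
\[
  \lambda_s(\cE^s_{i+1})\geq\frac{3\theta}4\,\Pp\bigl(\operatorname{Bin}(N,q\theta/2)\geq2\bigr)\geq\frac\theta2.
\]
Hence $\bigcap_i\cE_i^s$ has positive measure. On this event one pair of edges works for all $i$, since there are finitely many pairs within distance $r$. The projections beyond these two edges again lie in the corresponding intersections. Iterating shows that $(v,s)$ is $(2r+2)$-branching, which contradicts Lemma~\ref{lem:no-branching}.
\end{proof}

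\section{Rebalancing a maximum cut}\label{sec:balancing}

We now prove Proposition~\ref{prop:balance}. Finiteness of the clusters identifies $\pi$ in terms of $\nu$ and makes it symmetric. We use this to construct a balanced cut of the tree, and then carry out the construction on a finite graph without losing any edge.

\subsection{Symmetry and elementary moves}
For $\sigma\in\{\pm1\}^T$, let $\cW(\sigma)$ be the closure of the set of configurations obtained from $\sigma$ by a finite flip that preserves the cut.

\begin{lemma}\label{lem:symmetry}
Almost surely, $\pi$ is the law of $\cW(\sigma)$ for $\sigma\sim\nu$. This law is invariant under $W\mapsto-W$.
\end{lemma}

\begin{proof}
Let $\sigma\in W$. Then $\cW(\sigma)\subseteq W$ by \ref{L}. Conversely, take $\sigma'\in W$ and finitely many literals true in $\sigma'$. Modify $\sigma$ by making all literals in their clusters true. The result lies in $W$ by \ref{I} and contraposition. It differs from $\sigma$ on a finite set by Proposition~\ref{prop:finite}. Applying \ref{L} in both directions shows that this flip preserves the cut. These modifications approximate $\sigma'$, so $W=\cW(\sigma)$.

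By Lemma~\ref{lem:coupling}, $\pi$ is therefore both the law of $\cW(\sigma)$ and the law of $\cW(-\sigma)=-\cW(\sigma)$, for $\sigma\sim\nu$.
\end{proof}

We define a \emph{toggle} of a configuration according to the parity of $d$. For even $d$, it is a vertex with exactly $d/2$ cut edges. For odd $d$, it is a star with three leaves whose three edges are cut, and at each of whose four vertices exactly half of the other edges are cut. In a finite graph we only consider toggles whose neighborhood is a tree. Flipping a toggle preserves the cut. It changes the number of positive spins by $\pm1$ for even $d$ and by $\pm2$ for odd $d$. The direction of this change is the \emph{sign} of the toggle.

\begin{lemma}\label{lem:toggle}
With positive probability, $W$ contains configurations with a toggle of either sign centered at $o$.
\end{lemma}

\begin{proof}
We assemble a surgery from two operations, each using the root edge $xy$ of a fresh test tree. A \emph{pinch} at a new vertex $a$ replaces $xy$ by the path $x,a,y$. A \emph{link} from a new vertex $v$ to a new vertex $a$ replaces $xy$ by the path $x,v,a,y$. Each has gain at most $2$; for a link, this is because the old and new edges form a cycle. Each has gain $2$ when $\sigma_x=\sigma_y=-\sigma_a$. For a link this holds for either spin of $v$, and exactly one of the two edges at $v$ is then cut.

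For even $d$, take a new vertex and link it to $d/2$ further new vertices. Complete their degrees by pinches. For odd $d$, take a new star with three leaves. Complete the degrees of its four vertices by links, each to a separate new vertex $a$. Join each $a$ to a separate new vertex $a'$. Now $a$ has degree $3$ and $a'$ has degree $1$, and we complete these degrees by pinches. In both cases the result is a single $d$-regular tree.

Choose spins on the new vertices which, for odd $d$, cut the star and all edges $aa'$. With positive probability, every root edge used has the type needed for gain $2$. Then all terms of the gain are maximal at once, and the set $Z$ of Lemma~\ref{lem:domination} contains a configuration in which the initial vertex or star is a toggle. That lemma and invariance give a toggle at $o$ with positive probability. Flipping it gives a toggle of the opposite sign, and the result lies in $W$ by \ref{L}.
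\end{proof}

\begin{lemma}\label{lem:factor}
Let $\sigma\sim\nu$. There is $\sigma'\in\cW(\sigma)$, an equivariant measurable function of $\sigma$ and independent i.i.d.\ vertex labels, such that $\E\sigma'_o=0$ and $\sigma'$ has a toggle of each sign at $o$ with positive probability.
\end{lemma}

\begin{proof}
Put $W=\cW(\sigma)$. Two distinct free vertices are \emph{related} if one lies in a cluster of the other. By contraposition, each then lies in a cluster of the other. So every vertex has finitely many relatives, by Proposition~\ref{prop:finite}.

Give the frozen vertices their prescribed spins. In each of countably many rounds, every vertex independently becomes active with probability $1/2$ and draws a uniform sign. If a free, unassigned vertex $v$ is active, has drawn $s$, and has no active relative, declare all literals of $C(v,s)$ true.

No conflict arises. If the negation of a literal in $C(v,s)$ had been declared earlier, then $(v,-s)$ would have been declared too. If it were declared in the same round by $v'$, then $v$ and $v'$ would be related. Every free vertex is eventually assigned, and the resulting $\sigma'$ lies in $W$ by \ref{I}. Negating $W$ and all drawn signs negates $\sigma'$. Hence $\E\sigma'_o=0$ by Lemma~\ref{lem:symmetry}.

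Given $W$, fix $\omega\in W$ and a finite set $\Lambda$ of free vertices. With positive probability, in the first $|\Lambda|$ rounds each vertex of $\Lambda$ is in turn active with no active relative, and all signs drawn in $\Lambda$ and at its relatives agree with $\omega$. Then $\sigma'$ agrees with $\omega$ on $\Lambda$. The assertion about toggles now follows from Lemma~\ref{lem:toggle}.
\end{proof}

\subsection{Exact realization on finite graphs}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
We first show that $G_n$ has maximum cuts $\sigma_n'$ converging locally to the law of $\sigma'$.

On the tree, let $D=\{v:\sigma_v\neq\sigma'_v\}$. For $v\in D$, let $D_v$ be the set of vertices of $C(v,\sigma'_v)$ that lie in $D$, and put $D_v=\varnothing$ for other $v$. These sets are finite and their union is $D$. As in the proof of Lemma~\ref{lem:symmetry}, flipping any finite union of them preserves the cut of $\sigma$.

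Fix $\eta>0$, and write $B_L(v)$ for the ball of radius $L$. Choose $L$ with $\Pp(D_o\not\subseteq B_L(o))<\eta$, and replace $D_v$ by the empty set whenever $D_v\not\subseteq B_L(v)$. Approximate these truncated sets by sets $\widetilde D_v\subseteq B_L(v)$ given by an equivariant rule that reads the spins and labels in a ball of bounded radius. Apply the same rule to $(G_n,\sigma_n)$ with i.i.d.\ labels, taking $\widetilde D_v=\varnothing$ where that ball is not a tree.

Call $v$ \emph{safe} if flipping $\bigcup_{y\in Y}\widetilde D_y$ preserves the cut for every $Y\subseteq B_{2L+1}(v)$. Flip the union of the sets $\widetilde D_v$ over all safe $v$. This preserves the cut of $\sigma_n$ exactly. To see this, add the sets to the union one at a time. The change caused by adding $\widetilde D_v$ depends only on the earlier sets with centers in $B_{2L+1}(v)$, and so it is zero because $v$ is safe. The result is therefore a maximum cut of $G_n$.

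If the approximating rule is accurate enough, then on the tree, with probability at least $1-\eta$, it makes no error in $B_{3L+1}(o)$. On that event every vertex of $B_L(o)$ is safe. So the whole procedure is a rule of bounded radius whose output at $o$ equals $\sigma'_o$ with probability at least $1-2\eta$. On $G_n$, the local statistics of the output converge in probability to those on the tree, by local convergence and Chebyshev's inequality. Letting $\eta\to0$ slowly and choosing suitable labels gives the cuts $\sigma'_n$.

By Lemma~\ref{lem:factor}, the cut $\sigma'_n$ has $k_n=n/2+o(n)$ positive spins and linearly many toggles of each sign. Since degrees are bounded, for some $c>0$ we can select at least $2cn$ toggles of each sign, all pairwise disjoint and nonadjacent. They can be flipped independently.

Let $|k-n/2|\leq cn$. If $d$ is even, or if $k\equiv k_n\pmod2$, flipping toggles produces a maximum cut with exactly $k$ positive spins. In the remaining case $d$ is odd and $\MC(G_n)\equiv k_n\not\equiv k\pmod2$. Flip a single leaf of one toggle. This loses exactly one edge and changes the parity of the number of positive spins. The other toggles then give $X_k(G_n)\geq\MC(G_n)-1$. In every case equality holds in \eqref{eq:parity}.
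\end{proof}

\section{Simple regular graphs and the parity of the maximum cut}\label{sec:simple}

It remains to turn Proposition~\ref{prop:balance} into an exponential estimate, and to show that both parities occur in odd degree.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
By \ref{C4}, it suffices to treat $\CM_{n,d}$. Suppose that no $c>0$ works. Then there are even $n_i\to\infty$ such that, with probability at least $e^{-n_i/i}$, some $k$ with $|k-n_i/2|\leq n_i/i$ is not tight for $\CM_{n_i,d}$. Call such graphs bad, and fix a maximum cut of each.

The laws of rooted multigraphs with spins and degrees at most $d$ form a compact metric space. Cover it by finitely many small balls, and use the pigeonhole principle and a diagonal argument. This gives a law $\nu$ and a subsequence along which, with probability $e^{-o(n)}$, the graph is bad and the local law of its chosen cut is within $o(1)$ of $\nu$. By \ref{C1} and \ref{C2}, it is exponentially unlikely that a fixed positive fraction of the balls of a given radius contain a cycle. So $\nu$ is supported on $T$, and it is an attainable invariant law. Choosing one of these bad graphs for each $n$ contradicts Proposition~\ref{prop:balance}.
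\end{proof}

\begin{lemma}\label{lem:both}
For odd $d\geq3$ and large even $n$, each parity of $\MC(G_{n,d})$ has probability bounded away from zero.
\end{lemma}

\begin{proof}
Here $c$ denotes a positive constant that may change from line to line. By part (i), with probability $1-o(1)$ the graph $G_{n-4,d}$ has a maximum cut whose sides differ in size by at most two. By regularity, the numbers of edges inside the two sides then differ by at most $d$. By \ref{C1}, \ref{C3}, and \ref{C4}, both numbers are at least $cn$ with probability $1-o(1)$. Hence there is a family of at least $c\,(d(n-4)-1)!!$ simple pairings on $n-4$ vertices that have such a cut and whose maximum cut values all have the same parity.

Let $\Gamma$ be a graph on four new vertices, consisting either of two disjoint edges or of a star with three leaves. Let $e\in\{2,3\}$ be its number of edges. Fix half-edges realizing $\Gamma$, and spins that cut all its edges. Each new vertex has an even number of remaining half-edges. Group these into pairs at each vertex, giving $m=2d-e$ pairs in total.

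Take a pairing in the family, with its maximum cut $\sigma$. For each pair of half-edges at a new vertex $a$, choose an edge $xy$ with $\sigma_x=\sigma_y=-\sigma_a$ and use the pair to replace it by the path $x,a,y$. There are at least $cn^m$ ways to choose these edges pairwise disjoint, and each gives a simple $d$-regular graph. Every cut gains at most $e+2m$, and $\sigma$ gains exactly this amount. So the maximum cut increases by $4d-e$, and we may choose $e$ to obtain either parity.

The old pairing and the chosen edges can be recovered from the new pairing. Since
\[
  (dn-1)!!\leq(dn)^{2d}\,(d(n-4)-1)!!,
\]
with probability at least $cn^{-e}$ the graph $G_{n,d}$ has a maximum cut of the desired parity and contains $\Gamma$ on its last four vertices. On the other hand, $\Gamma$ has $4-e$ components, so a $d$-regular graph contains $O(n^{4-e})$ labeled copies of it. By symmetry under relabeling, the conditional probability that the last four vertices carry $\Gamma$, given the parity, is $O(n^{-e})$. Dividing the two estimates proves the lemma.
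\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)} and \textup{(iii)}]
Apply part (i) with $k=n/2$. Outside an event of probability at most $e^{-cn}$, the difference $\MC(G_{n,d})-\MB(G_{n,d})$ is $0$ if $\MC(G_{n,d})-dn/2$ is even, and $1$ otherwise. The difference is always at most $dn/2$, so the exceptional event contributes at most $dne^{-cn}$ to its expectation. For even $d$, both $dn/2$ and every cut size are even, which gives (ii) after decreasing $c$. For odd $d$, Lemma~\ref{lem:both} gives (iii) in the same way.
\end{proof}

\end{document}
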